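# A short proof of the Arakawa–Frenkel duality for modules over W-algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arakawa and Frenkel proved that, at irrational level, Feigin–Frenkel duality exchanges the twisted Drinfeld–Sokolov reductions of Weyl modules. We prove this directly in the BRST complex, using one Casimir identity and a count of monomials. The proof uses no Wakimoto modules, screening operators, determinant formulas or irreducibility theorems. A short supplement extends the duality to positive rational levels.

## 1. Introduction

Let $\mathfrak g=\mathfrak n_-\oplus\mathfrak h\oplus\mathfrak n$ be a simple complex Lie algebra with Killing form $\kappa_{\mathfrak g}$, simple roots $\alpha_i$ and Chevalley generators $e_i,h_i,f_i$. A nonzero invariant form $\kappa$ gives an isomorphism $\mathfrak h\to\mathfrak h^*$, $h\mapsto\kappa h$. The inverse form $\check\kappa$ on $\mathfrak h^*$ is the dual level for the Langlands dual algebra ${}^L\mathfrak g$. Levels are shifted so that the critical level is $0$. We call $\kappa$ *irrational* if $\kappa/\kappa_{\mathfrak g}\in\mathbb C\setminus\mathbb Q$.

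Throughout, $\lambda$ is a dominant integral weight and $\mu$ is a dominant integral coweight. Let $T^\kappa_{\lambda,\mu}$ be the $\mu$-twisted Drinfeld–Sokolov reduction of the Weyl module of highest weight $\lambda$ (see §2). It is a module over the principal W-algebra $\mathcal W^\kappa(\mathfrak g)$. Let $\check T^{\check\kappa}_{\mu,\lambda}$ be its analogue for ${}^L\mathfrak g$.

**Theorem A** (Arakawa–Frenkel [AF, Theorem 2.2]). *For irrational $\kappa$ there is an isomorphism $T^\kappa_{\lambda,\mu}\cong\check T^{\check\kappa}_{\mu,\lambda}$ of modules over $\mathcal W^\kappa(\mathfrak g)\cong\mathcal W^{\check\kappa}({}^L\mathfrak g)$.*

### Previous proofs

Two proofs are given in [AF]. Both use resolutions by Wakimoto modules, the semi-regular bimodule, and multiple integrals of screening currents over twisted cycles, whose nonvanishing is a theorem of Tsuchiya and Kanie.

The first proof then applies the structure theory of Virasoro Fock modules, due to Kac, Feigin–Fuchs and Tsuchiya–Kanie. The second applies Arakawa's theorem on the irreducibility of Drinfeld–Sokolov reductions [A].

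Dhillon and Raskin [DR] later reproved Arakawa's character formulas by categorical methods. Recent work such as [CDN] quotes Theorem A from [AF], and I know of no more elementary proof in the literature.

### What is new

We give a direct proof of a visibly self-dual formula for $T^\kappa_{\lambda,\mu}$.

Let $\pi$ be the Heisenberg vertex algebra with $[\hat h_m,\hat h'_n]=m\,\kappa(h,h')\delta_{m+n,0}$ for $h,h'\in\mathfrak h$. Let $\pi_\nu$ be its Fock module of highest weight $\nu$. Highest weight vectors are always denoted by $v$. Put $\gamma_i=\kappa(e_i,f_i)$, so that $\kappa h_i=\gamma_i\alpha_i$. Let $W_i\subset\pi$ be the vertex subalgebra generated by the $\hat h$ with $\alpha_i(h)=0$ and by
$$\omega_i=\frac1{4\gamma_i}\,\hat h_{i,-1}^2|0\rangle+\frac{\gamma_i-1}{2\gamma_i}\,\hat h_{i,-2}|0\rangle .$$
Write $W_iv$ for the $W_i$-submodule generated by $v$.

**Theorem B.** *For irrational $\kappa$, the Miura map identifies $T^\kappa_{\lambda,\mu}$ with*
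$$\bigcap_i W_iv\ \subset\ \pi_{\lambda-\kappa\mu}.$$
*In particular, for $\lambda=\mu=0$, it identifies $\mathcal W^\kappa(\mathfrak g)$ with $\bigcap_iW_i$.*

*Proof that Theorem B implies Theorem A.* The map $\iota:\hat h\mapsto-\widehat{\kappa h}$ identifies $\pi$ with the Heisenberg algebra $\check\pi$ of $({}^L\mathfrak g,\check\kappa)$. It identifies $\pi_{\lambda-\kappa\mu}$ with $\check\pi_{\mu-\check\kappa\lambda}$.

Passing to ${}^L\mathfrak g$ exchanges $h_i$ and $\alpha_i$, and replaces $\gamma_i$ by $1/\gamma_i$. Substituting $\hat h_i\mapsto-\gamma_i\hat\alpha_i$ gives $\iota(\omega_i)=\check\omega_i$. Also $\kappa(\ker\alpha_i)=\ker h_i$. Hence $\iota(W_i)=\check W_i$ for every $i$.

By Theorem B, $\iota$ therefore identifies the two W-algebras and the two modules. The identification of the algebras is the Feigin–Frenkel isomorphism, as defined in [FF] and [AF, §3.3]. ∎

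The formula in Theorem B can also be extracted from the first proof in [AF]. The contribution here is its proof, given in §§2–5. Besides the standard relations of the BRST complex, the PBW theorem and the Sugawara construction, it uses two classical facts.

* **(H)** [Ka, §9.13] A graded Heisenberg module with grading bounded below is isomorphic to $S\otimes(\text{vacuum vectors})$. Here $S=\mathbb C[\hat h_n:h\in\mathfrak h,\ n<0]$, and a *vacuum vector* is one killed by all $\hat h_n$ with $n>0$.
* **(K)** [Ko] Let $V_\lambda$ be the simple $\mathfrak g$-module of highest weight $\lambda$. Then $H^0(\mathfrak n,V_\lambda)$ has weight $\lambda$, and the weights of $H^1(\mathfrak n,V_\lambda)$ are the $\lambda-(\lambda(h_i)+1)\alpha_i$.

No result of [AF] is used. The plan of taking the standard differential first and then reducing to rank one is that of Feigin and Frenkel for the vacuum module at generic level; see [FF] and [FB, §15.4].

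The method also gives the following extension, which I have not found in the literature. It is proved in §6 and is not needed for Theorem A.

**Theorem C.** *Theorem A also holds when $\kappa/\kappa_{\mathfrak g}\in\mathbb Q_{>0}$.*

At negative rational levels the duality can fail [AF, §4.4].

## 2. The complex

This section sets up standard material [FB, §§15.1–15.2]. In §§2–3, $\kappa$ is any nonzero level.

Let $E$ be a highest weight $\mathfrak g$-module of highest weight $\nu$. Induce it to the affine algebra with cocycle $\kappa-\frac12\kappa_{\mathfrak g}$. Let $C(E)$ be the tensor product of the induced module with the ghost Fock space. The ghosts are indexed by the positive roots and satisfy
$$[\psi_{\alpha,m},\psi^*_{\beta,n}]=\delta_{\alpha\beta}\delta_{m+n,0}.$$
All brackets are supercommutators. The subspace $E\subset C(E)$ is killed by $\psi_{\alpha,n}$ for $n\ge0$ and by $\psi^*_{\alpha,n}$ for $n>0$.

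The space $C(E)$ is a module over the vertex superalgebra $C(\mathbb C)$. It is graded by ghost degree (written as a superscript), by $\mathfrak h$-weight, and by *energy*. The subspace $E$ has energy $0$, and a mode with index $n$ has energy $-n$. Thus energy is nonnegative on $C(E)$.

Let $D$ be the standard differential for the semi-infinite cohomology of $\mathfrak n(\!(t)\!)$. It is the residue of the field of a vector $Q\in C^1(\mathbb C)$ of weight $0$ and energy $1$. Put
$$d_\mu=D+\Psi_\mu,\qquad \Psi_\mu=\sum_i\psi^*_{\alpha_i,\mu_i+1},\qquad \mu_i=\alpha_i(\mu)\ge0 .$$
The operator $D$ preserves weight and energy, while $\Psi_\mu$ strictly lowers both.

**Lemma 1.** *Let $X$ be an energy-graded subquotient of $C(E)$ on which $D$ and $\Psi_\mu$ act. If $H^k(X,D)=0$, then $H^k(X,d_\mu)=0$.*

*Proof.* The top-energy component of a $d_\mu$-cocycle is a $D$-cocycle, hence equals $Dy$ with $y$ of the same energy. Subtract $d_\mu y$ and use induction on the top energy. ∎

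Choose root vectors $e_\alpha,f_\alpha$ and put $h_\alpha=[e_\alpha,f_\alpha]$. Write $e_\alpha^*(x)$ for the coefficient of $e_\alpha$ in $x\in\mathfrak g$. Define
$$\hat x(z)=\sum_n\hat x_nz^{-n-1}=x(z)+\sum_{\alpha,\beta}e_\alpha^*([x,e_\beta]):\!\psi_\alpha(z)\psi^*_\beta(z)\!:\,,$$
where $\psi_\alpha(z)=\sum\psi_{\alpha,n}z^{-n-1}$ and $\psi^*_\alpha(z)=\sum\psi^*_{\alpha,n}z^{-n}$. For $x,y\in\mathfrak b_-=\mathfrak h\oplus\mathfrak n_-$ one has [FB, §15.2.4]
$$[\hat x_m,\hat y_n]=\widehat{[x,y]}_{m+n}+m\,\kappa(x,y)\delta_{m+n,0},\qquad
[\psi^*_{\alpha,m},\hat x_n]=\sum_\beta e^*_\alpha([x,e_\beta])\,\psi^*_{\beta,m+n},\tag{1}$$
$$[D,\hat f_\alpha(z)]=\;:\!\hat h_\alpha(z)\psi^*_\alpha(z)\!:+\;c_\alpha\,\partial\psi^*_\alpha(z)+\sum_\beta c_{\alpha\beta}:\!\hat f_{\alpha-\beta}(z)\psi^*_\beta(z)\!:\,.\tag{2}$$
The last sum runs over those $\beta$ for which $\alpha-\beta$ is a positive root. The constants depend polynomially on $\kappa$, and $c_{\alpha_i}=\gamma_i$. (This value is forced by $\hat h_1D\hat f_{i,-1}|0\rangle=0$.)

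Furthermore, $[D,\hat h_n]=0$ for $h\in\mathfrak h$, and $[D,\psi_{\alpha,n}]=\hat e_{\alpha,n}$. The field $[D,\psi^*_\alpha(z)]$ is quadratic in the $\psi^*$, and $Du=\sum_\alpha\psi^*_{\alpha,0}e_\alpha u$ for $u\in E$.

Let $B(E)\subset C(E)$ be the subspace generated from $E$ by all $\hat x_n$ with $x\in\mathfrak b_-$ and all $\psi^*_{\alpha,n}$. It is stable under $D$ and $\Psi_\mu$. It has a PBW basis
$$(\text{monomial in }\hat h_n,\ n<0)\,(\text{ordered monomial in }\hat f_{\alpha,n},\ n<0)\,(\text{monomial in }\psi^*_{\alpha,n},\ n\le0)\,u,\tag{3}$$
where $u$ runs over a weight basis of $E$. We use (3) to regard vectors of $B(E)$ as $E$-valued polynomials.

**Lemma 2** (after de Boer–Tjin [BT]). *The inclusion $B(E)\subset C(E)$ is a quasi-isomorphism for $D$ and for $d_\mu$.*

*Proof.* The $\psi_{\alpha,n}$ and $\hat e_{\alpha,n}$ with $n<0$ span a Lie superalgebra $\mathfrak a$, which is acyclic for $[D,\cdot\,]$. Symmetrization identifies the complexes $\operatorname{Sym}\mathfrak a$ and $U(\mathfrak a)$, so $U(\mathfrak a)$ has cohomology $\mathbb C$. By PBW, multiplication $U(\mathfrak a)\otimes B(E)\to C(E)$ is an isomorphism of $D$-complexes. This proves the claim for $D$. For $d_\mu$, apply Lemma 1 to $C(E)/B(E)$. ∎

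By definition, $\mathcal W^\kappa(\mathfrak g)=H^0(C(\mathbb C),d_0)$ and $T^\kappa_{\lambda,\mu}=H^0(C(V_\lambda),d_\mu)$. Since $B(E)$ has no negative ghost degrees, Lemma 2 gives
$$\mathcal W^\kappa(\mathfrak g)=\ker d_0|_{B^0(\mathbb C)},\qquad T^\kappa_{\lambda,\mu}=\ker d_\mu|_{B^0(V_\lambda)}.$$
The first acts on the second through the *$\mu$-twisted action* of $C(\mathbb C)$, given by spectral flow. The twist fixes $D$. On the generators of the vertex subalgebra $B(\mathbb C)$ it is
$$\hat h_n\mapsto\hat h_n-\kappa(\mu,h)\delta_{n,0},\qquad \hat f_{\alpha,n}\mapsto\hat f_{\alpha,n+\alpha(\mu)},\qquad \psi^*_{\alpha,n}\mapsto\psi^*_{\alpha,n+\alpha(\mu)} .$$

Let $p$ be the projection of $B(E)$ onto its highest weight space $Sv$. Under the $\mu$-twisted action, $Sv$ is the Fock module $\pi_{\nu-\kappa\mu}$. Comparing weights gives
$$p(a_{(n)}x)=p(a)_{(n)}\,p(x)\qquad(a\in B(\mathbb C),\ x\in B(E)).\tag{4}$$
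The restriction $p:\mathcal W^\kappa(\mathfrak g)\to\pi$ is the usual Miura map; see [ACL, §5] for its equivalent descriptions. By (4), $p:T^\kappa_{\lambda,\mu}\to\pi_{\lambda-\kappa\mu}$ is a homomorphism of $\mathcal W^\kappa(\mathfrak g)$-modules. This is the map in Theorem B.

## 3. Two lemmas on $D$

Since $D$ commutes with the $\hat h_n$, the cohomology $H(B(E),D)$ is a $\pi$-module, and (H) applies to it. In this section the action is untwisted. Write $|\eta|^2=\check\kappa(\eta,\eta)$, and let $\rho$ be the half-sum of the positive roots.

The first lemma is a semi-infinite form of Kostant's Casimir argument; compare [HT].

**Lemma 3.** *If $H(B(E),D)$ contains a nonzero vacuum vector of weight $\eta$ and energy $n$, then*
$$|\eta+\rho|^2-|\nu+\rho|^2=2n .$$

*Proof.* Let $\Omega\in C(\mathbb C)$ be the sum of the Sugawara vector and the ghost conformal vector for which $\psi,\psi^*$ have conformal weights $1,0$. Denote its modes by $\mathcal L_k$. On $C(E)$,
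$$\mathcal L_0=\text{energy}+\tfrac12\check\kappa(\nu,\nu+2\rho).$$
Since $\mathcal L_1\psi_{\alpha,-1}\psi^*_{\alpha,0}|0\rangle=|0\rangle$, we also have
$$\mathcal L_0\hat h_{-1}|0\rangle=\hat h_{-1}|0\rangle,\qquad \mathcal L_1\hat h_{-1}|0\rangle=2\rho(h)|0\rangle .\tag{5}$$

The space $C^1(\mathbb C)$ has no nonzero vector of weight $0$ and energy $\le0$, so $\mathcal L_kQ=0$ for $k>0$. Skew-symmetry then gives $D\Omega=-\mathcal L_{-1}Q+\partial\mathcal L_0Q=0$. By Lemma 2, $\Omega$ is cohomologous to a vector $\Omega'$ of energy $2$ in the weight-zero part of $B(\mathbb C)$, which is $\pi$. The modes of $\Omega$ and $\Omega'$ act identically on $D$-cohomology.

Since $\pi$ injects into $H(C(\mathbb C),D)$, the identities (5) also hold for $\Omega'$. The first determines the quadratic part of $\Omega'$, and the second determines its linear part:
$$\Omega'=\tfrac12\sum_a\hat u_{a,-1}^2|0\rangle-\hat\xi_{-2}|0\rangle .$$
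Here $(u_a)$ is a $\kappa$-orthonormal basis of $\mathfrak h$, and $\kappa\xi=\rho$. So $\mathcal L_0$ acts on a vacuum class of weight $\eta$ by $\frac12\check\kappa(\eta,\eta+2\rho)$. Equating the two values of $\mathcal L_0$ proves the lemma. ∎

**Lemma 4.** *Let $r:B^0(E)\to S\otimes E$ be the $S$-linear, weight-preserving map that sets all $\hat f_{\alpha,n}$ with $n<0$ equal to zero in (3). Then $r$ is injective on $\ker D$.*

*Proof.* Give a monomial (3) bidegree $(a,b)$ if it has $a$ factors $\hat h$ and $b$ factors $\hat f$. Let $x\ne0$ satisfy $Dx=0$, and let $x'$ be its component of lexicographically largest bidegree $(a,b)$.

The commutators (1) never create a factor $\hat h$. So only the first term of (2) can increase the number of such factors, and the component of $Dx$ of bidegree $(a+1,b)$ is
$$\sum_\alpha\ \sum_{n\le k<0}\hat h_{\alpha,k}\,\frac{\partial x'}{\partial\hat f_{\alpha,n}}\,\psi^*_{\alpha,n-k}=0 .$$
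Suppose $x'$ involves some $\hat f_{\alpha,-s}$, and take $s\ge1$ maximal. The coefficient of $\psi^*_{\alpha,1-s}$ in this sum is $\hat h_{\alpha,-1}\,\partial x'/\partial\hat f_{\alpha,-s}\neq0$, a contradiction. Hence $x'\in S\otimes E$, and $r(x)\ne0$. ∎

## 4. Reduction to rank one

In §§4–5, $\kappa$ is irrational. Put $B=B(V_\lambda)$ and $T=T^\kappa_{\lambda,\mu}$. Let $B_i\subset B$ be the sum of the weight spaces with weights in $\lambda-\mathbb Z_{\ge0}\alpha_i$, and put
$$T_i=\{x\in B_i^0:\ (D+\psi^*_{\alpha_i,\mu_i+1})x=0\}.$$

**Proposition 5.** *The map $p$ is injective on $T$, and $p(T)=\bigcap_ip(T_i)$.*

*Proof.* For $E=V_\lambda$, the left side of the identity in Lemma 3 lies in $(\kappa_{\mathfrak g}/\kappa)\,\mathbb Q$. Since $\kappa$ is irrational, $n=0$. The energy-zero part of $(B,D)$ is the Chevalley–Eilenberg complex of $\mathfrak n$ with coefficients in $V_\lambda$. Thus, by (H), every weight of $H^k(B,D)$ is a weight of $H^k(\mathfrak n,V_\lambda)$.

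Let $B'$ be the sum of the weight spaces of $B$ that lie in none of the $B_i$. Both $\ker p$ and $B'$ are stable under $D$ and $\Psi_\mu$. By (K), $H^0(\ker p,D)=0$ and $H^1(B',D)=0$. Lemma 1 gives
$$H^0(\ker p,d_\mu)=0,\qquad H^1(B',d_\mu)=0 .$$
The first equality says that $p$ is injective on $T$.

If $x\in B^0$ has component $x_i$ in $B_i$, then $d_\mu x$ has component $(D+\psi^*_{\alpha_i,\mu_i+1})x_i$ in $B_i$. Hence $p(T)\subset p(T_i)$ for all $i$.

Conversely, suppose that $y=p(x_i)$ with $x_i\in T_i$ for every $i$. The vector $x=y+\sum_i(x_i-y)$ has component $x_i$ in $B_i$, so $d_\mu x$ is a cocycle in $B'$. Write $d_\mu x=d_\mu x'$ with $x'\in B'$ of ghost degree $0$. Then $x-x'\in T$ and $p(x-x')=y$. ∎

## 5. Rank one

The next proposition, together with Proposition 5, proves Theorem B.

**Proposition 6.** *For every $i$, $p(T_i)=W_iv$ in $\pi_{\lambda-\kappa\mu}$.*

*Proof.* Put $l=\lambda(h_i)$, $m=\mu_i$, $\gamma=\gamma_i$ and $\omega=\omega_i$. Abbreviate $\hat h_{i,n},\hat f_{i,n},\psi^*_{\alpha_i,n}$ to $h_n,f_n,\psi^*_n$.

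The modes of the $\hat h$ with $\alpha_i(h)=0$ commute with these operators and with $D$. They contribute the same polynomial tensor factor to $B_i$, $T_i$ and $W_iv$. By (1) and (2), the other factor of $B_i$ is the complex $B(V_l)$ for $\mathfrak{sl}_2$ with $\kappa(e,f)=\gamma$. So we may assume that $\mathfrak g=\mathfrak{sl}_2$ and $T_i=T$.

Let $L_n$ be the modes of $\omega$, and let $K\subset\pi_{l-\gamma m}$ be the subspace they generate from $v$. Put
$$N=(l+1)(m+1),\qquad P=\prod_{n\ge1}(1-q^n)^{-1}.$$
Grade the Fock module by energy. We show that $K\subset p(T)$ and that, coefficientwise,
$$\operatorname{ch}p(T)\ \le\ (1-q^N)P\ \le\ \operatorname{ch}K .$$
This implies $K=p(T)$. Both bounds use the fact that a finite-dimensional subspace of a graded space has the same dimension as the span of its leading terms.

**Step 1: $K\subset p(T)$.** By (1), $[\psi^*_k,h_n]=2\psi^*_{k+n}$ and $[\psi^*_k,f_n]=0$. Together with (2), this gives
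$$\psi^*_1h_{-1}^2|0\rangle=4(h_{-1}\psi^*_0+\psi^*_{-1})|0\rangle,\qquad \psi^*_1h_{-2}|0\rangle=2\psi^*_{-1}|0\rangle,$$
$$Df_{-1}|0\rangle=(h_{-1}\psi^*_0+\gamma\psi^*_{-1})|0\rangle .$$
Hence $\tilde\omega=\omega-\gamma^{-1}f_{-1}|0\rangle$ is killed by $d_0=D+\psi_1^*$, so its twisted modes preserve $T$. Since $v\in T$ and $p(\tilde\omega)=\omega$, formula (4) gives $K\subset p(T)$.

**Step 2: the upper bound.** By (3),
$$B^0(V_l)=\mathbb C[h_{-1},h_{-2},\dots]\otimes\mathbb C[f_0,f_{-1},\dots]/(f_0^{\,l+1}).$$
Give $h_{-n}$ the $q$-degree $n$, and give $f_{-n}$ and $\psi^*_{-n}$ the $q$-degree $n+m+1$. Then $d_\mu=D+\psi^*_{m+1}$ and $p$ preserve $q$-degree.

Let $x\in T$ be nonzero and $q$-homogeneous. Its lowest-energy component $x'$ is killed by $\psi^*_{m+1}$. In the basis (3), this operator acts on $B^0$ as
$$2\sum_{n>m}\psi^*_{m+1-n}\,\frac{\partial}{\partial h_{-n}}\ +\ (\text{terms removing at least two factors }h).$$
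So the part of $x'$ with the most factors $h$ involves no $h_{-n}$ with $n>m$. Counting monomials in the remaining variables, we get
$$\operatorname{ch}p(T)\le\operatorname{ch}T\le\prod_{n=1}^m\frac1{1-q^n}\cdot\frac{1-q^N}{1-q^{m+1}}\cdot\prod_{n\ge m+2}\frac1{1-q^n}=(1-q^N)P .$$

**Step 3: the lower bound.** Let $M$ be the Verma module over $\mathfrak{sl}_2$ of highest weight $\nu=l-\gamma m$. Consider $B(M)$ with the *untwisted* action and the differential $d_0$. Then $p$ maps
$$B^0(M)=\mathbb C[h_{-1},h_{-2},\dots]\otimes\mathbb C[f_0,f_{-1},\dots]$$
to the same Fock module $\pi_{l-\gamma m}$. Here $h_{-n}$ has $q$-degree $n$, and $f_{-n},\psi^*_{-n}$ have $q$-degree $n+1$.

The modes of $\tilde\omega$ are $\tilde L_n=L_n-\gamma^{-1}f_{n+1}$. Let $U$ be the span of the vectors
$$\tilde L_{-n_1}\cdots\tilde L_{-n_k}v,\qquad n_1\ge\dots\ge n_k\ge1,\quad k\ge0 .$$
Their lowest-weight components $(-\gamma)^{-k}f_{1-n_1}\cdots f_{1-n_k}v$ are linearly independent, so $\operatorname{ch}U=P$. Also $d_0U=0$ and $p(U)\subset K$.

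The top-energy component of any vector in $U\cap\ker p$ lies in
$$Z=\{z\in B^0(M):\ Dz=0,\ p(z)=0\}.$$
Therefore $\operatorname{ch}K\ge P-\operatorname{ch}Z$. It remains to show that $\operatorname{ch}Z\le q^NP$.

By (H), $Z$ is a free $S$-module generated by vacuum vectors. Suppose that one of them has weight $\nu-2j$, where $j\ge1$, and energy $n$. For $\mathfrak{sl}_2$ we have $|\eta|^2=\eta^2/(2\gamma)$ and $\rho=1$. So Lemma 3 reads $j(j-\nu-1)=\gamma n$, that is,
$$j(j-l-1)=\gamma\,(n-jm).$$
Since $\gamma\notin\mathbb Q$, we get $j=l+1$ and $n=(l+1)m$. Thus every generator of $Z$ has $q$-degree $n+j=N$ and weight $\nu-2(l+1)$.

That weight space of $M$ is one-dimensional. By Lemma 4, $Z$ embeds in a free $S$-module of rank one. Since $S$ is a commutative domain, $Z$ has rank at most one. Hence $\operatorname{ch}Z\le q^NP$. ∎

This completes the proofs of Theorems B and A.

## 6. Supplement: positive rational levels

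We prove Theorem C by continuity in the level. A similar specialization argument is used for the W-algebras themselves in the appendix of [AFO]. Again write $B=B(V_\lambda)$.

**Injectivity.** Let $\kappa/\kappa_{\mathfrak g}>0$, and let $\eta$ be the weight of a nonzero vacuum vector in $H^0(B,D)$. By Lemma 4, $\eta$ is a weight of $V_\lambda$. The form $\check\kappa$ is positive definite on the real span of the weights, so $|\eta+\rho|^2<|\lambda+\rho|^2$ unless $\eta=\lambda$. Lemma 3 forces $\eta=\lambda$. Hence $H^0(\ker p,D)=0$, and by Lemma 1, $p$ is injective on $T^\kappa_{\lambda,\mu}$.

**Constant dimension.** Let $\check\rho$ be the half-sum of the positive coroots. Give a vector of energy $n$ and weight $\eta$ the $q$-degree $n+\langle\lambda-\eta,\mu+\check\rho\rangle$. This splits $(B,d_\mu)$ into finite-dimensional complexes whose Euler characteristics do not depend on $\kappa$.

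We claim that $H^{>0}(B,d_\mu)=0$, so that the graded dimension of $T^\kappa_{\lambda,\mu}$ does not depend on $\kappa$. This is [AF, Theorem 2.1], and we recall the argument, which follows [FB, §15.2].

The operator $\Psi_\mu$ raises $\langle\lambda-\eta,\check\rho\rangle$ by one, and $D$ preserves it. By induction on the largest value of this quantity in a cocycle, it suffices to show that $H^{>0}(B,\Psi_\mu)=0$.

Filter $B$ by the number of factors in (3). By (1), the associated graded complex is $V_\lambda$ tensored with the Koszul complex $\operatorname{Sym}X\otimes\bigwedge Y$ of a linear map
$$X=t^{-1}\mathfrak b_-[t^{-1}]\longrightarrow Y=\operatorname{span}\{\psi^*_{\alpha,n}:n\le0\}.$$
The graded transpose of this map is
$$\mathfrak n[t]\to(\mathfrak h\oplus\mathfrak n)[t],\qquad y\mapsto\Big[y,\ \sum_i\gamma_i^{-1}t^{\mu_i}f_i\Big].$$
It is injective, because for each $t\ne0$ the sum is a principal nilpotent element whose centralizer lies in $\mathfrak n_-$. So $X\to Y$ is surjective, and the Koszul complex has no higher cohomology. This proves the claim.

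**Continuity.** In the basis (3), the matrix of $d_\mu$ is polynomial in $c=\kappa/\kappa_{\mathfrak g}$, and the matrix of $p$ is constant. Fix a $q$-degree. For $c\in\mathbb C\setminus\mathbb Q_{\le0}$, the kernel of $d_\mu$ on $B^0$ has constant dimension, and $p$ is injective on it. Hence this graded piece of $p(T^\kappa_{\lambda,\mu})$ varies continuously in a Grassmannian.

The same holds for ${}^L\mathfrak g$, and $\iota$ depends continuously on $c$. The equality
$$\iota\,p(T^\kappa_{\lambda,\mu})=p(\check T^{\check\kappa}_{\mu,\lambda})$$
holds for irrational $c$, so it holds for all $c\in\mathbb C\setminus\mathbb Q_{\le0}$. The case $\lambda=\mu=0$ identifies the W-algebras, and the general case identifies the modules. ∎
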